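\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ab}{\mathopen]a,b\mathclose[}
\newcommand{\ci}{\mathop{\perp\!\!\!\perp}\limits}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Fi}{\mathcal{F}^{\rm in}}
\newcommand{\Fe}{\mathcal{F}^{\rm ex}}
\newcommand{\Yi}{\mathcal{Y}^{\rm in}}
\newcommand{\Ye}{\mathcal{Y}^{\rm ex}}
\newcommand{\pf}{\noindent{\em Proof}: }
\newcommand{\qed}{\hspace*{\fill}$\square$\par\medskip}

\begin{document}

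\title{Conditional independence for linear stochastic\\
differential equations with functional\\
boundary conditions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Alabert and Ferrante determined the intervals for which the solution of a
linear $n$-th order stochastic differential equation with multipoint
boundary conditions has the Markov field property. We give an elementary
proof of their theorem. Sufficiency comes from the invertibility of one
$2n\times 2n$ matrix, and necessity from the computation of one covariance.
The argument also covers intervals whose endpoints appear in the boundary
conditions.
\end{abstract}

\noindent{\bf AMS Classification:} 60H10, 60J25

\section{Introduction}

An It\^o equation started from a given value produces a Markov process.
When the initial value is replaced by a constraint relating several times,
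the solution anticipates the noise and the Markov property is usually lost.
One then asks whether the solution $Y$ satisfies, for given $0\le a<b\le1$,
the two-sided relation
\begin{equation}\label{ci}
  \sigma\{Y(t),\ t\in[a,b]\}
  \ci_{\sigma\{Y(a),Y(b)\}}
  \sigma\{Y(t),\ t\in\ab^c\}\ ,
\end{equation}
where the symbol denotes conditional independence given the $\sigma$-field
written below it. A process with this property for all $a<b$ is called
{\sl reciprocal}, or a {\sl Markov field}. For conditions involving only the
times $0$ and $1$, the question was studied by Ocone and Pardoux \cite{op},
Nualart and Pardoux \cite{np}, and Alabert, Ferrante and Nualart \cite{afn},
among others. In the simplest case the answer can be seen directly.

\begin{example}\label{ex}
{\rm
Let $\dot X=\dot W$, with $W$ a Wiener process, and impose $X(0)+X(1)=0$.
Then
\[
  X(b)-X(a)=W(b)-W(a)\ ,\qquad X(a)+X(b)=W(a)-\big(W(1)-W(b)\big)\ .
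\]
To observe $(X(a),X(b))$ is therefore to observe one function of the noise
inside $[a,b]$ and one function of the noise outside. The two parts of the
noise remain independent after such an observation, and \eqref{ci} follows.
\qed
}
\end{example}

Consider now a linear equation of order $n$ with additive white noise, and
$n$ linear conditions on the values of its solution $X$ at finitely many
points of $[0,1]$. Put $Y=(D^{n-1}X,\dots,DX,X)$. Russek \cite{rus}
characterised the Markov processes of this kind. Alabert and Ferrante
\cite[Theorem 4.5]{af} proved that \eqref{ci} holds exactly when none of the
conditions, written in a normal form, ties a point inside $[a,b]$ to a point
outside.

Their proof cuts $(Y(a),Y(b))$ into two blocks and expresses each block in
terms of the other by solving three auxiliary boundary value problems. An
absolute continuity result then allows them to apply the factorisation
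criterion of \cite{afn}. The auxiliary problems may be ill-posed, so a second
stage is needed, based on a genericity lemma for the coefficients and on
limit theorems for conditional expectations. We have found no other proof in
the literature. The general alternative for Gaussian processes is the
reproducing kernel method (Pitt \cite{pitt}, K\"unsch \cite{kun}; see also
\cite{rus} and \cite{bsw}). It calls for an identification of the
reproducing kernel space, a locality criterion, and an identification of the
germ $\sigma$-field at the boundary.

The proof given here needs none of these tools. We show that the argument of
Example \ref{ex} works in general: an invertible affine map turns
$(Y(a),Y(b))$ into $2n$ functionals of the noise, and if no condition ties
the inside to the outside, each functional depends on one part of the noise
only. This half of the proof does not use Gaussianity. For the converse we
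exhibit a Wiener integral that is independent of $(Y(a),Y(b))$ but is
correlated with a variable that can be computed from either side.

Some ingredients are not new. The passage to the inner and outer noise, the
variable $\zeta$ of Proposition \ref{onlyif}, and the use of interpolation
are taken from \cite{af}. Lemma \ref{indep} is standard (see for instance
\cite{tad}). Our change of variables is a multipoint relative of the inward
and outward boundary processes of two-point linear systems (Krener
\cite{kre}; Nikoukhah, Willsky and Levy \cite{nwl}). Reciprocity for
two-point conditions is also proved by Weinert \cite{wei} for Gaussian
systems, and by Alabert and Marmolejo \cite[Section 4]{am} for scalar
processes built from independent increments.

Section \ref{s2} sets up the problem and performs the change of variables.
Section \ref{s3} holds the one lemma on $\sigma$-fields that we need. In
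Section \ref{s4} we prove the main result (Theorem \ref{main}), and then
note that the same argument answers a question left open in \cite{af}
(Theorem \ref{general}). Results of \cite{af} are numbered as in its arXiv
version.

\section{Linear SDE with functional boundary conditions}\label{s2}

\subsection{The problem and its solution}

Let $D=d/dt$ and $L=D^n+a_{n-1}D^{n-1}+\dots+a_0$, with coefficients
continuous on $[0,1]$, and let $W$ be a standard Wiener process. The problem
is
\[
  LX=\dot W\ \mbox{ on }[0,1]\ ,\qquad
  \sum_{j=1}^m\alpha_{ij}X(t_j)=c_i\ ,\quad 1\le i\le n\ ,
\]
where $0\le t_1<\dots<t_m\le1$ and the real matrix $(\alpha_{ij})$ has rank
$n$. In terms of $Y=(D^{n-1}X,\dots,DX,X)$ it reads
\begin{equation}\label{sys}
  DY+AY=\dot B\ ,\qquad \Lambda[Y]=c\ .
\end{equation}
Here $B=(W,0,\dots,0)$, and the matrix $A$ has first row
$(a_{n-1},\dots,a_0)$, entries $-1$ just below the diagonal, and zeros
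elsewhere. The components of $\Lambda$ are
\[
  \Lambda_i[y]=\sum_{j=1}^m\alpha_{ij}\,y_n(t_j)\ .
\]
They make sense for every $y\colon[0,1]\to\R^n$, continuous or not, and act
on matrix functions column by column. We write
$\supp\Lambda_i=\{t_j:\alpha_{ij}\ne0\}$ and
$\supp\Lambda=\bigcup_i\supp\Lambda_i$.

Let $\Phi^s$ solve $D\Phi^s+A\Phi^s=0$ with $\Phi^s(s)=\mathrm I$. We assume
throughout that the homogeneous problem has no non-zero solution, that is,
\begin{equation}\tag{H0}
  \Lambda[\Phi^s]\ \mbox{ is invertible for one, hence for every, }s\in[0,1]\ .
\end{equation}

A solution of \eqref{sys} is a continuous process with $\Lambda[Y]=c$ and
$Y(t)-Y(0)+\int_0^tA(u)Y(u)\,du=B(t)$. By variation of constants, the last
equation is equivalent, for any fixed $s$, to
\begin{equation}\label{voc}
  Y(t)=\Phi^s(t)Y(s)+V^s(t)\ ,\qquad\mbox{where}\quad
  V^s(t):=\int_s^t\Phi^u(t)\,dB(u)
\end{equation}
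and $\int_s^t=-\int_t^s$. The integrand is $C^1$, so this Wiener integral is
also a pathwise Stieltjes integral. Applying $\Lambda$ to \eqref{voc}
determines $Y(s)$. Thus there is exactly one solution, the Gaussian process
\begin{equation}\label{sol}
  Y(t)=V^s(t)+\Phi^s(t)\,\Lambda[\Phi^s]^{-1}\big(c-\Lambda[V^s]\big)\ .
\end{equation}
It is the process that \cite{af} writes by means of a Green function.

\subsection{A change of variables}

From now on $0\le a<b\le1$ are fixed and $Z:=(Y(a),Y(b))$. Let $\Fi$ be
generated by the increments of $W$ within $[a,b]$, and $\Fe$ by those within
$[0,a]$ and those within $[b,1]$. These two $\sigma$-fields are independent.

Using \eqref{voc} with $s=a$ before time $b$, and with $s=b$ from then on, we
write $Y=H+V$, where
\[
  \big(H(t),V(t)\big):=
  \begin{cases}
    \big(\Phi^a(t)Y(a),\,V^a(t)\big)\ , & t<b\ ,\\[1mm]
    \big(\Phi^b(t)Y(b),\,V^b(t)\big)\ , & t\ge b\ .
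  \end{cases}
\]
The path $H$ is a linear function of $Z$. Also $V(a)=V(b)=0$, and
\begin{equation}\label{meas}
  V(t)\ \mbox{is $\Fi$-measurable for }t\in[a,b]\ ,\quad
  \mbox{$\Fe$-measurable for }t\in\ab^c\ .
\end{equation}

\begin{lm}\label{change}
Put $\xi:=V^a(b)$ and $\eta:=\Lambda[V]$. Then
$\sigma\{Z\}=\sigma\{\xi,\eta\}$.
\end{lm}

\pf
We have $\xi=Y(b)-\Phi^a(b)Y(a)$ and $c-\eta=\Lambda[H]$. Hence
$(\xi,c-\eta)=TZ$, where $T$ is the linear map of $\R^{2n}$ given by
\[
  T(v,w)=\Big(w-\Phi^a(b)v\ ,\
  \Lambda\big[\ind_{[0,b[}\,\Phi^av+\ind_{[b,1]}\,\Phi^bw\big]\Big)\ .
\]
Suppose $T(v,w)=0$. The first component gives $\Phi^bw=\Phi^av$, so the
second is $\Lambda[\Phi^a]v=0$. By (H0), $v=0$, and then $w=0$. Therefore $T$
is invertible.
\qed

\section{A lemma on conditional independence}\label{s3}

\begin{lm}\label{indep}
Let $\cF_1,\cF_2$ be independent $\sigma$-fields, and let
$\cG=\cG_1\vee\cG_2$ with $\cG_1\subset\cF_1$ and $\cG_2\subset\cF_2$. Then
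$\cF_1\vee\cG$ and $\cF_2\vee\cG$ are conditionally independent given $\cG$.
\end{lm}

\pf
For $E_k\in\cF_k$ we have
\[
  P(E_1\cap E_2\,|\,\cG)=P(E_1\,|\,\cG_1)\,P(E_2\,|\,\cG_2)\ .
\]
Indeed, both sides integrate to $P(E_1\cap C_1)P(E_2\cap C_2)$ over any set
$C_1\cap C_2$ with $C_k\in\cG_k$, and these sets form a $\pi$-system
generating $\cG$. Taking one of the $E_k$ to be the whole space identifies
the factors on the right as $P(E_1\,|\,\cG)$ and $P(E_2\,|\,\cG)$. The
resulting product rule persists when each $E_k$ is intersected with an event
of $\cG$, and such intersections form a $\pi$-system generating
$\cF_k\vee\cG$.
\qed

\section{Markovian properties of the solution}\label{s4}

Write $\Yi=\sigma\{Y(t),\ t\in[a,b]\}$ and
$\Ye=\sigma\{Y(t),\ t\in\ab^c\}$ for the two sides of \eqref{ci}. From
$Y=H+V$ and \eqref{meas},
\begin{equation}\label{incl}
  \Yi\subset\Fi\vee\sigma\{Z\}\ ,\qquad \Ye\subset\Fe\vee\sigma\{Z\}\ .
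\end{equation}

Adding one boundary condition to another changes the supports without
changing the solution, so a criterion in terms of supports requires a normal
form.

\begin{de}\label{def}
{\rm
We say that $\Lambda_i$ {\em crosses\/} $(a,b)$ if its support meets both
$\ab$ and $[a,b]^c$. We say that $\Lambda$ is {\em reduced at\/} $(a,b)$ if
each $\Lambda_i$ not supported in $\{a,b\}$ has a {\em pivot\/}: a point
$p_i\notin\{a,b\}$ at which $\Lambda_i$ has coefficient $1$ and all other
components of $\Lambda$ have coefficient $0$.
\qed
}
\end{de}

Any system $\Lambda[Y]=c$ can be put in reduced form by Gauss--Jordan
elimination, treating last the columns that correspond to $a$ and $b$, if
there are any. In \cite{af} the conditions are taken in {\em basic\/} form,
meaning that $n$ columns of $(\alpha_{ij})$ make up the identity matrix, and
$\Lambda$ is said to {\em preserve\/} $(a,b)$ if each $\supp\Lambda_i$ lies
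in $\ab$ or in $[a,b]^c$. Preservation always excludes crossing. When
$a,b\notin\supp\Lambda$, it is equivalent to the absence of crossing, and
every basic form is reduced at $(a,b)$.

\begin{thm}\label{main}
Assume {\rm (H0)}, let $Y$ be the solution of \eqref{sys}, and let
$0\le a<b\le1$.
\begin{enumerate}
\item[(i)] If no $\Lambda_i$ crosses $(a,b)$, and in particular if $\Lambda$
preserves $(a,b)$, then \eqref{ci} holds.
\item[(ii)] If $\Lambda$ is reduced at $(a,b)$ and some $\Lambda_i$ crosses
$(a,b)$, then \eqref{ci} fails.
\end{enumerate}
Consequently, for $\Lambda$ in basic form and $a,b\notin\supp\Lambda$,
relation \eqref{ci} holds if and only if $\Lambda$ preserves $(a,b)$.
\end{thm}

\begin{re}
{\rm
The last sentence is Theorem 4.5 of \cite{af}. The restriction
$a,b\notin\supp\Lambda$ is not stated there, but it is used tacitly in the
proof of the `only if' part, and that part is false without it. For
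instance, $X=W$ solves $\dot X=\dot W$, $X(0)=0$, and satisfies \eqref{ci}
for the pair $(0,\frac12)$, which is not preserved. Statements (i) and (ii)
decide \eqref{ci} for every pair, including those that meet $\supp\Lambda$.
\qed
}
\end{re}

We prove the two parts in turn.

\begin{pr}\label{ifpart}
If no $\Lambda_i$ crosses $(a,b)$, then \eqref{ci} holds.
\end{pr}

\pf
Each $\supp\Lambda_i$ is contained in $[a,b]$ or in $\ab^c$. By \eqref{meas},
each $\eta_i=\Lambda_i[V]$ is then measurable with respect to $\Fi$ or to
$\Fe$. Moreover $\xi$ is $\Fi$-measurable. So Lemma \ref{change} gives
$\sigma\{Z\}=\cG_1\vee\cG_2$ with $\cG_1\subset\Fi$ and $\cG_2\subset\Fe$.
Lemma \ref{indep} and \eqref{incl} yield \eqref{ci}.
\qed

\begin{pr}\label{onlyif}
If $\Lambda$ is reduced at $(a,b)$ and $\Lambda_k$ crosses $(a,b)$, then
\eqref{ci} fails.
\end{pr}

\pf
The variable
\[
  \zeta:=\Lambda_k[\ind_{\ab}Y]=c_k-\Lambda_k[\ind_{\ab^c}Y]
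\]
is measurable with respect to both $\Yi$ and $\Ye$. Under \eqref{ci} we would
have $\E[\zeta^2\,|\,Z]=\E[\zeta\,|\,Z]^2$, and $\zeta$ would be almost surely
a function of $Z$. It is therefore enough to find a centred Gaussian variable
$\theta$, independent of $Z$, with $\E[\theta\zeta]\ne0$.

Since $\Lambda_k$ crosses $(a,b)$, its support contains a point
$t_j\notin\{a,b\}$ such that exactly one of $t_j$ and $p_k$ lies in $\ab$.
This point is not a pivot, because $p_k$ is the only pivot in
$\supp\Lambda_k$. By Lagrange interpolation, choose a polynomial $x$,
divisible by $(t-a)^n(t-b)^n$, with
\[
  x(t_j)=1\ ,\qquad x(p_i)=-\alpha_{ij}\ \mbox{ for every pivot }p_i\ ,
\]
and with $x=0$ at the remaining points of $\{t_1,\dots,t_m\}$. Let
$y=(D^{n-1}x,\dots,Dx,x)$. Then
\begin{equation}\label{y}
  y(a)=y(b)=0\ ,\qquad \Lambda[y]=0\ ,\qquad
  \Lambda_k[\ind_{\ab}y]=\pm\alpha_{kj}\ne0\ .
\end{equation}
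Indeed, a component supported in $\{a,b\}$ vanishes on $y$. For any other
component, the sum $\Lambda_i[y]$ reduces to the term $\alpha_{ij}$ from
$t_j$ and the term $-\alpha_{ij}$ from $p_i$. For $i=k$, the indicator keeps
exactly one of these two terms.

Take $\theta:=\int_0^1Lx(u)\,dW(u)$. Since $Dy+Ay=(Lx,0,\dots,0)$, the Wiener
isometry and variation of constants give
\[
  \E[\theta\,V^a(t)]=\int_a^t\Phi^u(t)\,(Dy+Ay)(u)\,du
  =y(t)-\Phi^a(t)y(a)=y(t)\ .
\]
As $\Lambda[y]=0$, formula \eqref{sol} with $s=a$ shows that
$\E[\theta\,Y(t)]=y(t)$ for all $t$. By \eqref{y}, $\theta$ is uncorrelated
with $Z$, hence independent of it because $(\theta,Z)$ is Gaussian, while
$\E[\theta\zeta]=\pm\alpha_{kj}\ne0$.
\qed

This completes the proof of Theorem \ref{main}.

\medskip
The argument for Proposition \ref{ifpart} also tells us what must be added to
$Z$ when crossings occur, and for this the support of $\Lambda$ need not be
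finite. Let $\Lambda[y]=\int_{[0,1]}dF(t)\,y(t)$, where $dF$ is any
$n\times n$ matrix of finite signed measures. Such an operator acts on
bounded Borel functions, and under (H0) Section \ref{s2} and \eqref{incl}
remain valid as written.

\begin{thm}\label{general}
For such a $\Lambda$ satisfying {\rm (H0)}, put
$\cS:=\sigma\{Y(a),\,Y(b),\,\Lambda[\ind_{\ab}Y]\}$. Then $\Yi$ and $\Ye$ are
conditionally independent given $\cS$, and given any $\sigma$-field $\cH$
with $\cS\subset\cH\subset\Yi$ or $\cS\subset\cH\subset\Ye$. Every
$\sigma$-field that makes them conditionally independent contains $\cS$, up
to null sets.
\end{thm}

\pf
By \eqref{meas}, $\eta':=\Lambda[\ind_{\ab}V]$ is $\Fi$-measurable and
$\eta-\eta'$ is $\Fe$-measurable. Since $\Lambda[\ind_{\ab}Y]-\eta'$ is a
function of $Z$, Lemma \ref{change} gives
\[
  \cS=\sigma\{Z,\eta'\}=\sigma\{\xi,\eta'\}\vee\sigma\{\eta-\eta'\}\ .
\]
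Lemma \ref{indep} and \eqref{incl} prove the conditional independence given
$\cS$.

Next, $\cS\subset\Yi\cap\Ye$, because
$\Lambda[\ind_{\ab}Y]=c-\Lambda[\ind_{\ab^c}Y]$. For $C\in\Ye$ we thus have
$P(C\,|\,\Yi)=P(C\,|\,\cS)$, and this equals $P(C\,|\,\cH)$ whenever
$\cS\subset\cH\subset\Yi$. That is the conditional independence given $\cH$.
The other case is symmetric.

Finally, if $\Yi$ and $\Ye$ are conditionally independent given $\cG$, each
$C\in\cS$ satisfies $P(C\,|\,\cG)=P(C\,|\,\cG)^2$. So $C$ agrees almost
surely with an event of $\cG$.
\qed

\begin{re}
{\rm
The $\sigma$-fields of \cite[Theorem 4.10]{af} are admissible choices of
$\cH$, so that theorem follows. Another admissible choice is
\[
  \cH=\sigma\{Y(a),\,Y(b);\ Y(t),\ t\in\supp\Lambda\cap[a,b]\}\ .
\]
This proves the conditional independence conjectured in
\cite[Remark 4.12]{af} for boundary operators with arbitrary support. It was
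also conjectured there that this $\cH$ cannot in general be made smaller.
Theorem \ref{general} shows that it can be reduced exactly as far as $\cS$,
which is generated by $3n$ real random variables.
\qed
}
\end{re}

\end{document}
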